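# A SHORT PROOF OF THE $E$-OPTIMALITY OF CHEBYSHEV DESIGNS IN A CLASS OF NONLINEAR REGRESSION MODELS

Claude

*Autonomous unpublished manuscript*

For a class of models that includes sums of rational and of exponential functions, Dette, Melas and Pepelyshev (2004) stated that the local $E$-optimal design is supported at the Chebyshev points whenever the nonlinear parameters are close to one another. We give a short proof, based on one identity for quadratic forms and one estimate for divided differences, which needs no assumption on the spacing of the parameters. A counterexample shows that the statement as printed lacks a sign condition. We supply this condition, show that it is necessary apart from degenerate cases, and verify it for rational and exponential models.

**1. Introduction.** In nonlinear regression the Fisher information depends on the unknown parameters, and the basic design problem is to optimize it at a guessed value [Chernoff (1953)]. The $E$-criterion does this by maximizing the smallest eigenvalue. In many linear models the solution is carried by the extremal points of an equi-oscillating function, the Chebyshev points. This was shown by Pukelsheim and Studden (1993) for polynomials, by Heiligers (1994, 2000) for weighted polynomials and totally positive systems, and by Imhof and Studden (2001) for rational functions with known poles.

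Dette, Melas and Pepelyshev (2004), cited below as DMP, studied the model

$$Y=\sum_{i=1}^s a_ih_i(t)+\sum_{i=1}^k a_{s+i}\varphi(t,b_i)+\text{error},\qquad k\ge2, \tag{1.1}$$

in which the $b_i$ are also unknown [for exponential models see also Dette, Melas and Pepelyshev (2006)]. Its linearization has the $m=s+2k$ regression functions

$$f(t,b)=\bigl(h_1(t),\dots,h_s(t),\varphi(t,b_1),\varphi'(t,b_1),\dots,\varphi(t,b_k),\varphi'(t,b_k)\bigr)^T, \tag{1.2}$$

where derivatives refer to the second argument. The main result of DMP, their Theorem 3.2, asserts that an explicit design on the Chebyshev points is the unique $E$-optimal design for (1.2) if the $b_i$ are sufficiently close. Their argument expands the inverse information matrix in blocks, deduces that its largest eigenvalue is simple, and then uses the equivalence theorem, Elfving's theorem and a result of Dette and Studden (1993). We know of no later, simpler proof.

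The present paper uses none of these tools. We consider the coefficient vectors of the Lagrange functions at the Chebyshev points, taken with alternating signs. If no two of them form an obtuse angle, $E$-optimality follows from a one-line identity. When the $b_i$ coalesce, all these vectors line up with the coefficient vector of a single divided difference. It only remains to see that they point the same way.

This last step needs a sign condition, and *without it the theorem of DMP is false*. Example 4.1 satisfies all their hypotheses, yet their formula gives negative weights and no design on the Chebyshev points is $E$-optimal. The condition holds whenever the limiting system remains a Chebyshev system after its last function is deleted. With this correction we prove the whole assertion, including uniqueness when the Chebyshev points are unique. We also remove the separation condition that DMP impose on the parameters.

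Several ingredients have antecedents. The candidate design and the upper bound for its smallest eigenvalue go back to Pukelsheim and Studden (1993). Lemma 2.1 is a variant of the sign-pattern arguments of Heiligers and of Imhof and Studden. The identity in its proof is the familiar quadratic form of a graph Laplacian, which Rosa (2016) used for $E$-optimal treatment comparisons. The dominant direction was found by DMP (Theorem B.1). Divided differences are a standard tool for clustered nodes [see, e.g., Batenkov, Diederichs, Goldman and Yomdin (2019)].

Section 2 gives the optimality criterion, Section 3 the main result and its consequences, and Section 4 the examples. The proofs are in Appendix A, and the estimate for divided differences is in Appendix B.

**2. Preliminary results.** Let $I$ be a compact interval and let $f=(f_1,\dots,f_m)^T$ be continuous on $I$. A design $\xi$ is a probability measure on $I$ with finite support. It is $E$-optimal if it maximizes the smallest eigenvalue $\lambda_{\min}(M(\xi))$ of $M(\xi)=\int ff^T\,d\xi$.

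We call $f$ a Chebyshev system if $\det(f_i(t_j))\neq0$ for all $t_1<\dots<t_m$ in $I$. Equivalently, every nontrivial linear combination of the $f_i$ has at most $m-1$ zeros. By continuity, the determinant then has constant sign. For such a system there is a unique function $p=c^{*T}f$ with

$$|p|\le1\ \text{ on } I,\qquad p(s_j)=(-1)^j\ \text{ at some points } s_1<\dots<s_m \tag{2.1}$$

[Karlin and Studden (1966), Theorem II.10.2]. It is called the Chebyshev polynomial, and any such $s_1,\dots,s_m$ are called Chebyshev points.

Fix a set of Chebyshev points, and put $F=(f_i(s_j))_{i,j=1}^m$ and $J=\operatorname{diag}(-1,1,\dots,(-1)^m)$. Let $u_j^T$ be the $j$th row of $JF^{-1}$. Then $u_1,\dots,u_m$ is a basis of $\mathbb R^m$, and

$$u_j^Tf(s_i)=(-1)^j\delta_{ij},\qquad c^*=u_1+\dots+u_m. \tag{2.2}$$

The candidate for optimality, given by (2.9) and (2.11) in DMP, is

$$\xi^*=\begin{pmatrix}s_1&\cdots&s_m\\ w_1&\cdots&w_m\end{pmatrix},\qquad w_j=\frac{u_j^Tc^*}{\|c^*\|^2}. \tag{2.3}$$

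The weights sum to one, but in general they need not be positive.

LEMMA 2.1. *Let $f$ be a Chebyshev system, and assume that $u_i^Tu_j\ge0$ for all $i,j$. Then all $w_j$ are positive and $\xi^*$ is $E$-optimal. If the Chebyshev points are unique, there is no other $E$-optimal design.*

Imhof and Studden (2001) assume that every subsystem of $m-1$ functions is a weak Chebyshev system. By Cramer's rule this puts all $u_j$ in one closed orthant. DMP observed that this assumption can fail for (1.2). Lemma 2.1 asks only about angles, and so it does not depend on the signs of individual coordinates.

**3. Optimal designs for close nonlinear parameters.** Let $k\ge2$, and let $\mathcal B$ be the set of $b\in[c_2,d_2]^k$ with distinct coordinates. We write $b\to x$ if $b\in\mathcal B$ and every $b_i$ tends to $x$. The limiting system is

$$\bar f(t,x)=\bigl(h_1(t),\dots,h_s(t),\varphi(t,x),\varphi'(t,x),\dots,\varphi^{(2k-1)}(t,x)\bigr)^T .$$

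The hypotheses of DMP are as follows.

**(A)** The $h_i$ are continuous on $I$, and $\varphi,\varphi',\dots,\varphi^{(2k-1)}$ are continuous on $I\times[c_2,d_2]$. For all $b\in\mathcal B$ and $x\in[c_2,d_2]$, both $f(\cdot,b)$ and $\bar f(\cdot,x)$ are Chebyshev systems on $I$.

For Chebyshev points $\bar s_1<\dots<\bar s_m$ of $\bar f(\cdot,x)$, put $\bar F=(\bar f_i(\bar s_j,x))_{i,j=1}^m$. Let $D_j$ be the determinant obtained by deleting the last row and the $j$th column of $\bar F$. The sign condition at $x$ is the following.

**(S)** For every set of Chebyshev points of $\bar f(\cdot,x)$, the numbers $D_1,\dots,D_m$ are all positive or all negative.

In particular, (S) holds if $\bar f_1(\cdot,x),\dots,\bar f_{m-1}(\cdot,x)$ is a Chebyshev system. From now on $s_j$, $u_j$ and $\xi^*$ refer to the system $f(\cdot,b)$.

LEMMA 3.1. *Assume* (A). *Take a sequence $b\to x$, with any choice of Chebyshev points for each term. Along a subsequence, the $s_j$ converge to Chebyshev points $\bar s_j$ of $\bar f(\cdot,x)$, and there are numbers $N=N(b)>0$ and a unit vector $\nu$ such that*

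$$\frac{u_j}{N}\to\alpha_j\nu,\qquad \alpha_j=\frac{(-1)^mD_j}{\det\bar F},\qquad j=1,\dots,m. \tag{3.1}$$

THEOREM 3.2. *Assume* (A), *and let* (S) *hold at every point of a closed set $X\subset[c_2,d_2]$. Then there is an $\varepsilon>0$ with the following property. If $b\in\mathcal B$ and $\max_i|b_i-x|\le\varepsilon$ for some $x\in X$, then for every choice of Chebyshev points the design $\xi^*$ has positive weights and is $E$-optimal for* (1.2). *It is the only $E$-optimal design if and only if the Chebyshev points of $f(\cdot,b)$ are unique.*

For $X=[c_2,d_2]$ the theorem covers every $b\in\mathcal B$ with $\max_{i,j}|b_i-b_j|\le\varepsilon$. DMP consider only $b_i=x+\delta r_i$ with $\delta$ small and $|r_i-r_j|\ge\Delta$, where $r$ is fixed or normalized. Uniqueness of the Chebyshev points is assumed in their Lemma 2.1 and is tacit in their theorem.

The next result identifies the limit of $\xi^*$. It also shows that (S) is necessary, except possibly when some $D_j$, or their sum, vanishes. We give no general criterion for those degenerate cases.

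THEOREM 3.3. *Assume* (A). *Suppose that the Chebyshev points of $\bar f(\cdot,x)$ are unique and that $\sum_iD_i\ne0$. Then, as $b\to x$,*

$$s_j\to\bar s_j,\qquad w_j\to D_j\Big/\sum_iD_i . \tag{3.2}$$

*If two of the $D_j$ have opposite signs, then* (2.3) *has a negative weight for every $b\in\mathcal B$ sufficiently close to $(x,\dots,x)$.*

The same method gives $c$-optimal designs, which minimize $c^TM^-(\xi)c$ subject to $c\in\operatorname{range}M(\xi)$. For a vector $b$ with distinct coordinates define

$$B_i(b)=\prod_{j\ne i}(b_i-b_j)^{-2},\qquad A_i(b)=-B_i(b)\sum_{j\ne i}\frac2{b_i-b_j}. \tag{3.3}$$

THEOREM 3.4. *Assume* (A), *and* (S) *at $x$. Let $b_i=x+\delta r_i\in[c_2,d_2]$ with fixed distinct $r_i$. Suppose that $c\in\mathbb R^m$ satisfies one of the conditions*

(a) $\sum_ic_{s+2i-1}A_i(r)\ne0$;

(b) *$c_{s+2i-1}=0$ for $i=1,\dots,k$, and $\sum_ic_{s+2i}B_i(r)\ne0$.*

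*Then, for small $\delta>0$, the design with masses $u_j^Tc/c^{*T}c$ at the points $s_j$ is $c$-optimal. If the Chebyshev points of $\bar f(\cdot,x)$ are unique, it has the limit* (3.2) *as $\delta\to0$.*

This covers every unit vector $e_{s+2i}$, and also $e_{s+2i-1}$ when $A_i(r)\ne0$. We make no claim for other vectors $c$ than those in (a) and (b).

REMARK 3.5. Theorem 3.2 also holds for the nonlinear model (1.1), for fixed nonzero $a_{s+1},\dots,a_{s+k}$. Its gradient is $K^{-1}f(t,b)$ with a fixed nonsingular diagonal matrix $K$. The Chebyshev points are therefore unchanged, $u_j$ becomes $Ku_j$, and the proof applies with $K\nu\neq0$ in place of $\nu$.

**4. Examples.** We first show that the amendments to the original statement are needed.

EXAMPLE 4.1. Let $s=0$, $k=2$, $\varphi(t,x)=(t-x)^3$ and $I=[c_2,d_2]=[-1,1]$. Both $f(\cdot,b)$ and $\bar f(\cdot,x)$ are bases of the cubic polynomials, so (A) holds. The Chebyshev polynomial is $T_3(t)=4t^3-3t$, with the unique Chebyshev points $-1,-\frac12,\frac12,1$.

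Take $b=(\frac14,\frac14+\delta)$ and write a cubic as $q=\theta^Tf(\cdot,b)$. Evaluating $q$ and $q'$ at $b_1$ and $b_2$ gives

$$\begin{aligned}\delta^3\theta_1&=-2q(b_2)+\delta q'(b_2),&\qquad 3\delta^2\theta_2&=-3q(b_2)+\delta q'(b_2),\\ \delta^3\theta_3&=2q(b_1)+\delta q'(b_1),&3\delta^2\theta_4&=-3q(b_1)-\delta q'(b_1).\end{aligned}$$

Hence, uniformly for $q$ in bounded sets,

$$\delta^3\theta=2q(\tfrac14)\,(-1,0,1,0)^T+O(\delta). \tag{4.1}$$

The Lagrange polynomials $L_j$ of the four points take the values $(-3,10,30,-5)/32$ at $\frac14$. Applying (4.1) to $(-1)^jL_j$ and to $T_3$, we obtain

$$(w_1,w_2,w_3,w_4)\to(-3,-10,30,5)/22\qquad(\delta\to0).$$

Thus (2.3) is not a design.

No other choice of weights helps. We have $\lambda_{\min}(M(\xi))=\min_{q\neq0}\int q^2d\xi/\|\theta\|^2$. The polynomial $q=(5-8t^2)/3$ has modulus one at the Chebyshev points, and $q(\frac14)=\frac32$. By (4.1), every design on these points satisfies

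$$8\delta^{-6}\lambda_{\min}\le\tfrac49+O(\delta).$$

Now fix a four-point design with mass $\frac12$ at $\frac14$. The cubics with $\int q^2d\xi=1$ form a bounded set and satisfy $q(\frac14)^2\le2$. For this design, therefore,

$$8\delta^{-6}\lambda_{\min}\ge\tfrac12-O(\delta).$$

So for small $\delta$ no design on the Chebyshev points is $E$-optimal, contrary to Theorem 3.2 of DMP.

The gap in their argument is the passage from a simple eigenvalue to the Chebyshev design (their Lemma 2.1). The equivalence theorem provides a function that is bounded by one and has modulus one on the support. It does not show that this function alternates in sign.

REMARK 4.2. In Example 4.1, $D_j$ is proportional to $(-1)^jL_j(x)$. At $x=1$ three of these numbers vanish, and for $x$ slightly below $1$ they have mixed signs and a nonzero sum. By Theorem 3.3, the strict inequalities in (S) cannot be replaced by weak ones in Theorem 3.2.

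Nor do (A) and (S) imply uniqueness. Take $[c_2,d_2]=[2,3]$ and divide $\varphi$ by $\max\{\frac12,|T_3(t)|\}$. Both conditions then hold, but the Chebyshev polynomial has modulus one on whole intervals.

EXAMPLE 4.3. Let $h_i(t)=t^{i-1}$ and $\varphi(t,x)=1/(t-x)$, with $I$ disjoint from $[c_2,d_2]$. The span of $f$ consists of the functions $P(t)/\prod_i(t-b_i)^2$ with $\deg P<m$. The span of $\bar f_1,\dots,\bar f_{s+n}$ consists of the functions $P(t)/(t-x)^n$ with $\deg P<s+n$. Hence (A) and (S) hold.

They also hold for $\varphi(t,x)=e^{tx}$, provided $s=0$ or $0\notin[c_2,d_2]$. Indeed, a nonzero sum $\sum P_i(t)e^{\lambda_it}$ with distinct $\lambda_i$ has fewer than $\sum(1+\deg P_i)$ real zeros.

In both models $p$ takes each value at most $m$ times, and this makes the Chebyshev points unique. Suppose that $|p|=1$ at a further point. Since $p$ has at most $m-1$ zeros, exactly two neighbors among the $m+1$ points share a value $\sigma=\pm1$. For small $\eta>0$, the value $\sigma(1-\eta)$ is taken twice between them and once in each of the other $m-1$ gaps, a contradiction. Thus, for close $b_i$, the design $\xi^*$ is the unique $E$-optimal design in both models.

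The conclusion extends to the rational model with $s=0$, $I=[0,\infty)$ and $d_2<0$. The functions in the span of $f$ that are bounded by one on $[0,1]$ have numerators with bounded coefficients, uniformly in $b$. Hence they all have modulus less than one beyond some fixed $T>1$. The Chebyshev polynomial of $[0,T]$ therefore satisfies (2.1) on the half-line, and the proof of Lemma 2.1 applies there with the same $u_j$.

## APPENDIX A: PROOFS

PROOF OF LEMMA 2.1. By (2.2), $\|c^*\|^2w_j=\sum_iu_i^Tu_j\ge\|u_j\|^2>0$. Write any $\theta\in\mathbb R^m$ as $\sum_jy_ju_j$. Then $\theta^Tf(s_j)=(-1)^jy_j$, and so

$$\|c^*\|^2\,\theta^TM(\xi^*)\theta-\|\theta\|^2=\sum_{i,j}u_i^Tu_j\,(y_j^2-y_iy_j)=\sum_{i<j}u_i^Tu_j\,(y_i-y_j)^2\ge0 .$$

Thus $\|c^*\|^2\lambda_{\min}(M(\xi^*))\ge1$. On the other hand, every design $\xi$ satisfies

$$\|c^*\|^2\lambda_{\min}(M(\xi))\le c^{*T}M(\xi)c^*=\int p^2\,d\xi\le1. \tag{A.1}$$

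Hence $\xi^*$ is $E$-optimal.

Now let the Chebyshev points be unique. Then $|p|=1$ only at these points. A further such point would either have the same value as a neighboring $s_j$ and could replace it, or would extend the alternation and give $p$ at least $m$ zeros. If $\xi$ is $E$-optimal, equality holds throughout (A.1). So $\xi$ is supported in $\{s_1,\dots,s_m\}$, and $c^*$ is an eigenvector for the smallest eigenvalue:

$$\frac{c^*}{\|c^*\|^2}=M(\xi)c^*=\sum_i\xi(\{s_i\})(-1)^if(s_i).$$

Multiplying by $u_j^T$ gives $\xi(\{s_j\})=w_j$. $\square$

PROOF OF LEMMA 3.1. Let $V=(v_1,\dots,v_m)$ be the matrix of Lemma B.1 below, so that $g=V^Tf(\cdot,b)$ tends to $\bar f=\bar f(\cdot,x)$ uniformly. Put $N=\|v_m\|$.

Fix $m$ distinct points $t_i\in I$. The matrix $(g_l(t_i))$ has a nonsingular limit. Hence $V$ is eventually nonsingular, and we can write $p=a^Tg$. Since $|p(t_i)|\le1$, the vectors $a$ are bounded. Pass to a subsequence along which $a\to\bar a$, $s_j\to\bar s_j$ and $v_m/N\to\nu$. Then $|\bar a^T\bar f|\le1$ and $\bar a^T\bar f(\bar s_j)=(-1)^j$. In particular, consecutive $\bar s_j$ are distinct, and they are Chebyshev points of $\bar f$.

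The matrix $G=V^TF=(g_l(s_j))$ therefore tends to the nonsingular matrix $\bar F$. From $JF^{-1}=JG^{-1}V^T$ we obtain

$$u_j=\sum_{l=1}^m(JG^{-1})_{jl}\,v_l. \tag{A.2}$$

By Lemma B.1, $v_l/N\to0$ for $l<m$. Hence $u_j/N\to(J\bar F^{-1})_{jm}\,\nu$, and $(J\bar F^{-1})_{jm}=\alpha_j$ by Cramer's rule. $\square$

PROOF OF THEOREM 3.2. We claim that, for small $\varepsilon$, all $u_i^Tu_j$ are positive for all $b$ in question and all choices of Chebyshev points. Otherwise, since $X$ is compact, there are a pair $i,j$ and a sequence $b\to x\in X$ along which $u_i^Tu_j\le0$. But along a subsequence, Lemma 3.1 and (S) give

$$u_i^Tu_j/N^2\to\alpha_i\alpha_j>0,$$

a contradiction. Lemma 2.1 now gives positivity of the weights, optimality, and uniqueness when the Chebyshev points are unique. If they are not unique, different choices give $E$-optimal designs with different supports. $\square$

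PROOF OF THEOREM 3.3. Every sequence $b\to x$ has a subsequence as in Lemma 3.1. Along it $s_j\to\bar s_j$ and $c^*/N\to(\sum_i\alpha_i)\nu\neq0$. Hence $w_j\to\alpha_j/\sum_i\alpha_i=D_j/\sum_iD_i$. These limits do not depend on the subsequence, and both assertions follow. $\square$

PROOF OF THEOREM 3.4. We first check that $v_l^Tc=o(v_m^Tc)$ for $l<m$. Note that $A_i(b)=\delta^{1-2k}A_i(r)$ and $B_i(b)=\delta^{2-2k}B_i(r)$. In case (a), both $v_m^Tc$ and $\|v_m\|$ have exact order $\delta^{1-2k}$, and Lemma B.1(ii) applies. In case (b), $v_m^Tc$ has exact order $\delta^{2-2k}$, while (B.2) gives $v_l^Tc=O(\delta^{3-2k})$ for $l<m$.

By (A.2), $u_j^Tc/v_m^Tc\to\alpha_j$ along every subsequence as in Lemma 3.1. It follows from (S) that the masses $\omega_j=u_j^Tc/c^{*T}c$ are positive for small $\delta$. If the $\bar s_j$ are unique, the limit (3.2) follows as in the previous proof.

The rest is the classical argument for designs on Chebyshev points [see Studden (1968)]. For the design with masses $\omega_j$,

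$$c^TM^{-1}c=\sum_j(u_j^Tc)^2/\omega_j=(c^{*T}c)^2 .$$

For any design with $c=M(\xi)z$, the Cauchy–Schwarz inequality and (A.1) give

$$(c^{*T}c)^2\le c^{*T}M(\xi)c^*\cdot z^TM(\xi)z\le c^TM^-(\xi)c.\qquad\square$$

## APPENDIX B: AN AUXILIARY RESULT

LEMMA B.1. *Let $k\ge2$, and let $\varphi$ be as smooth as in* (A). *There are vectors $v_1,\dots,v_m\in\mathbb R^m$, depending on $b\in\mathcal B$, such that, as $b\to x$,*

(i) *$v_l^Tf(t,b)\to\bar f_l(t,x)$ uniformly in $t\in I$, for $l=1,\dots,m$;*

(ii) *$\|v_l\|/\|v_m\|\to0$ for $l<m$.*

PROOF. For $\psi\in C^{2k-1}[c_2,d_2]$, let $\Lambda\psi$ be the divided difference of $\psi$ at $b_1,b_1,\dots,b_k,b_k$. This is the coefficient of $y^{2k-1}$ in the polynomial of degree less than $2k$ that matches $\psi$ and $\psi'$ at every $b_i$. With $A_i=A_i(b)$ and $B_i=B_i(b)$ from (3.3), Hermite's interpolation formula and Rolle's theorem give

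$$\Lambda\psi=\sum_{i=1}^k\bigl(A_i\psi(b_i)+B_i\psi'(b_i)\bigr)=\frac{\psi^{(2k-1)}(\zeta)}{(2k-1)!} \tag{B.1}$$

for some $\zeta$ between $\min b_i$ and $\max b_i$ [see, e.g., de Boor (2005)].

For $n=0,\dots,2k-1$, apply $\Lambda$ to $y\mapsto(y-b_1)^n\varphi(t,y)$. The result is $\gamma_n^Tf(t,b)$, where the first $s$ coordinates of $\gamma_n$ are zero and the others are the pairs

$$\bigl(A_i(b_i-b_1)^n+nB_i(b_i-b_1)^{n-1},\ \ B_i(b_i-b_1)^n\bigr),\qquad i=1,\dots,k. \tag{B.2}$$

For $n=0$ the pair is $(A_i,B_i)$. Put $v_l=e_l$ for $l\le s$, and $v_{m-n}=(2k-1-n)!\,\gamma_n$.

To prove (i), expand the last expression in (B.1) by Leibniz' rule. Every term that retains a factor $\zeta-b_1$ tends to zero uniformly in $t$. The remaining term is $\varphi^{(2k-1-n)}(t,\zeta)/(2k-1-n)!$, and (i) follows by uniform continuity.

To prove (ii), put $d=\max_{i,j}|b_i-b_j|$ and let $\|\cdot\|_1$ be the $\ell_1$-norm. Since $k\ge2$, (B.1) shows that $\Lambda$ annihilates $y-b_1$. All $B_i$ are positive, and so

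$$\sum_i|B_i|=-\sum_iA_i(b_i-b_1)\le d\,\|\gamma_0\|_1 .$$

Inserting this in (B.2), we obtain for $n\ge1$

$$\|\gamma_n\|_1\le d^n\|\gamma_0\|_1+nd^{n-1}\sum_i|B_i|\le(n+1)\,d^n\|\gamma_0\|_1 .$$

This proves (ii) for $s<l<m$. For $l\le s$ it suffices to note that $\|\gamma_0\|_1\ge B_1\ge d^{2-2k}\to\infty$. $\square$
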